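\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title[Best constants in Riesz type inequalities]{Best constants in Riesz type
inequalities for harmonic mappings and the Hollenbeck--Verbitsky conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ and every positive homogeneous function $N$, we find the
best constants in both inequalities between $\|g+\bar h\|_p$ and
$\|N(|g|,|h|)\|_p$, where $g$ and $h$ are holomorphic in the unit disk. They are
the extreme values of one explicit quotient. We deduce that the
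Hollenbeck--Verbitsky conjecture is false for every $4/3<p<2$, the range in which
it was open. For $1<p\le 4/3$ we evaluate the constant of their problem for all
$\ell^s$ norms. We also obtain the norm of $aP_++bP_-$ for complex $a$ and $b$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We write $\U$ for the unit disk, $\T$ for its boundary and $\int_\T$ for the mean
value over $\T$. Let $1<p<\infty$, and let $\mathbf h^p$ and $H^p$ be the harmonic
and the holomorphic Hardy spaces. By the theorem of M.~Riesz, each
$f\in\mathbf h^p$ has the form $f=g+\bar h$ with $g,h\in H^p$. If $h(0)=0$, then
$g=P_+f$ and $\bar h=P_-f$ are the analytic and co-analytic projections of $f$.
Throughout the paper
$$q=\frac p2,\qquad \bar p=\max\Big\{p,\frac p{p-1}\Big\},\qquad
\kappa=\Big|\cos\frac\pi p\Big|,\qquad s_p=\csc^2\frac{\pi}{2\bar p}.$$

By a \emph{gauge} we mean a continuous function $N$ on $[0,\infty)^2$ which is
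homogeneous of degree one and positive outside the origin. Let $A_p(N)$ and
$B_p(N)$ be the best constants in
\begin{align}
\|N(|g|,|h|)\|_p&\le A_p(N)\,\|g+\bar h\|_p,\label{dir}\\
\|g+\bar h\|_p&\le B_p(N)\,\|N(|g|,|h|)\|_p,\label{rev}
\end{align}
where $g,h\in H^p$, $h(0)=0$, and the norms are taken in $L^p(\T)$. For
$N_s(a,b)=(a^s+b^s)^{1/s}$ we denote them by $A_{p,s}$ and $B_{p,s}$.

Kalaj \cite{K}, extending theorems of Pichorides \cite{Pi} and Verbitsky
\cite{V}, proved that
$$A_{p,2}=(1-\kappa)^{-1/2},\qquad B_{p,2}=\sqrt2\cos\frac{\pi}{2\bar p}.$$
Hollenbeck and Verbitsky \cite{HV1,HV2} had shown that
$A_{p,\infty}=\csc(\pi/p)$. In \cite{HV2} they asked for the value of $A_{p,s}$
and conjectured that
\begin{equation}\label{HV}
A_{p,s}=\frac{2^{1/s}}{2\sin\frac{\pi}{2\bar p}}
\end{equation}
for $0<s<s_p$. The classical test functions, built from powers of $(1+z)/(1-z)$,
give the lower bounds
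$$A^0_{p,s}=\max_{0\le r\le1}\frac{(1+r^s)^{1/s}}{\sqrt{1+r^2-2\kappa r}},\qquad
B^0_{p,s}=\max_{0\le r\le1}\frac{\sqrt{1+r^2+2\kappa r}}{(1+r^s)^{1/s}},$$
and $A^0_{p,s}$ is the right side of \eqref{HV} when $s\le s_p$.

After joint work with Markovi\'c \cite{MM}, Melentijevi\'c \cite{M1} proved that
$A_{p,s}=A^0_{p,s}$ for $p\ge2$, $s>0$, and for $p\le4/3$, $s\le s_p$.
Jaguzovi\'c \cite{J} added the case $4/3<p<2$, $s\le p/(p-1)$. The equality
$B_{p,s}=B^0_{p,s}$ is known for $s\le1$ and for $s\ge\min\{p,p/(p-1)\}$
(\cite{M2,J}). The gauges $(a^2+cb^2)^{1/2}$ are treated in \cite{K2,GKV,KG}. In
all these results the classical test functions are extremal.

We determine $A_p(N)$ and $B_p(N)$ for all $p$ and all gauges
(Theorem~\ref{main}). A larger family of test functions is needed for this, and
it changes the expected answer. Namely, we prove
\begin{align*}
A_{p,s}&=A^0_{p,s}&&\text{for $1<p\le4/3$ and all $s>0$}&&
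\text{(Theorem~\ref{ls})},\\
A_{p,s}&>A^0_{p,s}&&\text{for $4/3<p<2$ and $s$ near $s_p$}&&
\text{(Theorem~\ref{ls})},\\
B_{p,s}&>B^0_{p,s}&&\text{for $p\ne2$ and $s>1$ near $1$}&&
\text{(Corollary~\ref{revcor})}.
\end{align*}
The second line disproves the Hollenbeck--Verbitsky conjecture for each $p$ for
which it was open. As an application of the method we find the norm of every
complex linear combination of the identity and the Hilbert transform
(Corollary~\ref{hilb}).

\section{Main results}
Put $T=\min\{\pi,2\pi/p\}$. For a gauge $N$ and $r>0$ let
$$n(r)=r^{-q}N(1,r)^p,\qquad R_\pm(r,t)=(r+r^{-1}\pm2\cos t)^{q}.$$
For
\begin{equation}\label{par}
r_1,r_2>0,\qquad 0<t_1<\frac\pi p<t_2<T
\end{equation}
we define
$$Q_\pm=\frac{\mu_1n(r_1)+\mu_2n(r_2)}{\mu_1R_\pm(r_1,t_1)+\mu_2R_\pm(r_2,t_2)},
\qquad \mu_j=\frac1{|\cos qt_j|}.$$
With arguments taken in $[-\pi,\pi]$, let
$$\Phi_p(\zeta)=\begin{cases}
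|\zeta|^q\cos(q\arg\zeta),&1<p\le2,\\
-|\zeta|^q\cos\big(q\min\{|\arg(-\zeta)|,T\}\big),&p>2.
\end{cases}$$

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $N$ be a gauge. Then
\begin{equation}\label{formula}
A_p(N)=(\sup Q_\pm)^{1/p},\qquad B_p(N)=(\inf Q_\pm)^{-1/p},
\end{equation}
where both extrema are taken over the two signs and the parameters \eqref{par}.
There are $d,d'\ge0$ such that, for all $z,w\in\C$,
\begin{align}
N(|z|,|w|)^p&\le A_p(N)^p|z+\bar w|^p-d\,\Phi_p(zw),\label{pdir}\\
|z+\bar w|^p&\le B_p(N)^pN(|z|,|w|)^p-d'\,\Phi_p(-zw).\label{prev}
\end{align}
Inequality \eqref{dir} holds whenever $\Re(g(0)h(0))\ge-\kappa|g(0)h(0)|$, and
\eqref{rev} holds whenever $\Re(g(0)h(0))\le\kappa|g(0)h(0)|$. Both remain sharp
under the condition $g(0)=h(0)=0$.
\end{theorem}

The conditions at the origin are weaker than those of \cite{K}. For $p<2$ and
quadratic gauges the first of them appears in \cite{KG}.

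Our second theorem concerns $A_{p,s}$ for $p<2$.

\begin{theorem}\label{ls}
{\rm(a)} If $1<p\le4/3$, then for every $s>0$
$$A_{p,s}=A^0_{p,s}=\max_{0\le r\le1}
\frac{(1+r^s)^{1/s}}{\sqrt{1+r^2+2r\cos\frac\pi p}}.$$
{\rm(b)} If $4/3<p<2$, then the set of all $s>0$ with $A_{p,s}>A^0_{p,s}$ is open
and bounded, and it contains $s_p=\sec^2\frac\pi{2p}$.
\end{theorem}

\begin{corollary}\label{HVcor}
For each $4/3<p<2$ there is a number $s_p^*$ with $p/(p-1)\le s^*_p<s_p$ such that
\eqref{HV} holds exactly when $s\le s_p^*$. Hence the Hollenbeck--Verbitsky
conjecture is true for a given $p$ if and only if $p\notin(4/3,2)$.
\end{corollary}

\begin{proof}
For $s<\tilde s$ we have
$N_{\tilde s}\le N_s\le2^{1/s-1/\tilde s}N_{\tilde s}$. So $2^{-1/s}A_{p,s}$ is
continuous and nondecreasing in $s$. It equals $(2\cos\frac\pi{2p})^{-1}$ for
$s\le p/(p-1)$ by \cite{J}, and it is larger at $s_p$ by Theorem~\ref{ls}(b). The
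case $p\notin(4/3,2)$ is the result of \cite{M1} quoted above.
\end{proof}

\begin{remark}
It was already noticed in \cite{M1,J} that the pointwise inequality used there
breaks down beyond $p=4/3$. An example with $p=3/2$, $s=4$ is given in \cite{J},
where the conjecture is nevertheless expected to be true. By \eqref{pdir}, such a
breakdown is a failure of the integral inequality itself. On the exceptional set
of Theorem~\ref{ls}(b) the constant is given by \eqref{formula}, and we do not
know a simpler expression for it.
\end{remark}

Formula \eqref{formula} also covers the remaining range
$1<s<\min\{p,p/(p-1)\}$ of the reverse inequality. There, too, the classical test
functions do not suffice.

\begin{corollary}\label{revcor}
If $p\ne2$, then $B_{p,s}>B^0_{p,s}$ for all $s>1$ sufficiently close to $1$.
\end{corollary}

\begin{proof}
Let $s=1+\delta\le2$ and $\theta=\sqrt{2+2\kappa}-1<1$. By convexity
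$\sqrt{1+r^2+2\kappa r}\le1+\theta r$ on $[0,1]$, so H\"older's inequality gives
$B^0_{p,s}\le1+\theta^{1/\delta}$.

Fix $t_2$ and let $t_1\to0$ in $Q_+$, so that $\mu_1=1$. For $r\le1/2$ we have
$(1+r^s)^{1/s}\le1+r^s\le1+r-\delta r/2$. Hence, with some $C=C(p)\ge1$,
$$R_+(r,0)-n(r)\ge\tfrac\delta2r^{1-q},\qquad R_+(r,t_2)-n(r)\ge-Cr^{1-q}.$$
Choose $r_1,r_2$ with $\max\{r_1,r_2\}=1/2$ and
$C\mu_2r_2^{1-q}=\frac\delta4r_1^{1-q}$. Then $r_1^{1-q}\ge1/2$, and
$\min\{r_1,r_2\}$ is a constant multiple of $\delta^{1/|1-q|}$. By
\eqref{formula},
$$B_{p,s}^p-1\ge\frac{\delta/8}{n(r_1)+\mu_2n(r_2)}\ge c(p)\,\delta^{1+q/|1-q|}$$
with $c(p)>0$. As $\delta\to0$ this dominates $\theta^{1/\delta}$.
\end{proof}

\subsection{Application to the Hilbert transform}
For $p\le2$ we can also treat inequalities which involve the phases of $P_+f$ and
$P_-f$.

\begin{theorem}\label{univ}
Let $1<p\le2$. Let $\Psi:\C^2\to\mathbf R$ be continuous, with
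$\Psi(\xi z,\xi w)=|\xi|^p\Psi(z,w)$ for all $\xi\in\C$. Then
$\int_\T\Psi(P_+f,P_-f)\ge0$ for all $f\in L^p(\T)$ if and only if there is
$\lambda\in\C$ such that
$$\Psi(z,\bar w)\ge\Phi_p(\lambda zw),\qquad z,w\in\C.$$
\end{theorem}

As in \cite{K}, let $\mathcal H=-i(P_+-P_-)$ be the Hilbert transform, so that
$\alpha I+\beta\mathcal H=(\alpha-i\beta)P_++(\alpha+i\beta)P_-$. Real
combinations of the identity and the conjugation operator were treated by
Hollenbeck, Kalton and Verbitsky \cite{HKV}. For complex coefficients we obtain
the following formula.

\begin{corollary}\label{hilb}
Let $a,b\in\C$ and $1<p\le2$. The norm of $aP_++bP_-$, both on $L^p(\T)$ and on
$L^{p/(p-1)}(\T)$, equals
$$\left(\min_{\lambda\in\C}\ \sup_{z\in\C\setminus\{-1\}}
\frac{|az+b|^p+\Phi_p(\lambda z)}{|z+1|^p}\right)^{1/p}.$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{univ} to $\Psi=C|z+w|^p-|az+bw|^p$. By homogeneity and
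continuity it is enough to test the pointwise inequality with $w=1$, $z\ne-1$.
This gives the norm on $L^p$. The adjoint operator is $\bar aP_++\bar bP_-$, and
the formula is unchanged when $a,b,\lambda,z$ are conjugated.
\end{proof}

\section{Strategy of the proofs}
The upper bounds come from plurisubharmonic minorants, as in \cite{HV1,K}. For
$p\le2$ the function $\Phi_p(zw)$ is the minorant of \cite{HV1}. For $p>2$ it is a
simplified form of those in \cite{V,HV2,K}. The principle that a valid integral
inequality admits \emph{some} minorant is due to Cole (see \cite{Ga}), and was
extended to several variables in \cite{HKV}.

Our point is that a multiple of $\Phi_p(\pm zw)$ always suffices. The reason is
that multiplying $h$ and dividing $g$ by an outer function changes $|h|/|g|$ on
$\T$ at will, while $gh$ stays fixed. So the problem is one about the single
function $gh$. This is an analogue, for analytic discs, of Kiselman's minimum
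principle \cite{Ki}.

If $zw\ne0$, $r=|w|/|z|$ and $t=|\arg(\pm zw)|$, then
\begin{equation}\label{polar}
N(|z|,|w|)^p=|zw|^qn(r),\qquad|z+\bar w|^p=|zw|^qR_\pm(r,t).
\end{equation}
Let $\varepsilon=+1$ for $p\le2$ and $\varepsilon=-1$ for $p>2$. Then
$$\Phi_p(\zeta)=|\zeta|^q\vartheta(\arg(\varepsilon\zeta)),\qquad
\vartheta(t)=\varepsilon\cos(q\min\{|t|,T\}),\quad|t|\le\pi.$$

\begin{lemma}\label{sub}
The function $\Phi_p$ is subharmonic in $\C$, and $\Phi_p(\zeta)\ge0$ if and only
if $\Re\zeta\ge-\kappa|\zeta|$.
\end{lemma}

\begin{proof}
As a periodic distribution, $\vartheta''+q^2\vartheta$ is the point mass
$2q\sin q\pi\ge0$ at $\pi$ when $p\le2$. When $p>2$ it is $q^2$ times the
indicator of $T<|t|\le\pi$. So $\Phi_p$ is subharmonic outside the origin, and the
origin is removable because $\Phi_p$ is continuous. Finally, $\vartheta(t)\ge0$
means $|t|\le\pi/p$ for $p\le2$, and $|t|\ge\pi/p$ for $p>2$.
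\end{proof}

\section{Proof of Theorem~\ref{main}}
The sharpness rests on the following lemma.

\begin{lemma}\label{test}
Fix a sign and parameters as in \eqref{par}. There are $g_\delta,h_\delta\in H^p$,
$\delta>0$, which vanish at the origin and satisfy
$$\lim_{\delta\to0}\frac{\int_\T N(|g_\delta|,|h_\delta|)^p}
{\int_\T|g_\delta+\bar h_\delta|^p}=Q_\pm.$$
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C=\sup Q_\pm$ and $c=\inf Q_\pm$. Lemma~\ref{test} gives $C\le A_p(N)^p$ and
$c\ge B_p(N)^{-p}$, and it uses only functions vanishing at $0$. In particular
$C<\infty$ by the theorem of M.~Riesz, and $c>0$.

Let $K(r,t)$ be either of the functions
$$CR_\varepsilon(r,t)-n(r),\qquad n(r)-cR_{-\varepsilon}(r,t).$$
Both decrease in $t\in[0,\pi]$ if $p\le2$, and both increase if $p>2$. By the
definition of $C$ and $c$,
\begin{equation}\label{two}
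\frac{K(r_1,t_1)}{|\vartheta(t_1)|}+\frac{K(r_2,t_2)}{|\vartheta(t_2)|}\ge0
\end{equation}
for all parameters \eqref{par}. The function $\vartheta$ is positive on one of the
intervals $(0,\pi/p)$, $(\pi/p,T)$ and negative on the other. Call them $I_+$ and
$I_-$ accordingly. Then \eqref{two} says that
$$\sup_{r>0,\ t\in I_-}\frac{K(r,t)}{\vartheta(t)}\le
\inf_{r>0,\ t\in I_+}\frac{K(r,t)}{\vartheta(t)}=:D.$$
Thus $D$ is finite, and by continuity
\begin{equation}\label{KD}
K(r,t)\ge D\,\vartheta(t)
\end{equation}
for $r>0$ and $0\le t\le T$. In particular $K(r,\pi/p)\ge0$. The monotonicity of
$K$ now gives $K\ge0$ on $I_+$, so $D\ge0$. If $T<\pi$, then $p>2$, and on
$[T,\pi]$ the function $K$ increases while $\vartheta$ is constant. So \eqref{KD}
holds on all of $[0,\pi]$.

Multiply \eqref{KD} by $|zw|^q$ and use \eqref{polar}. The first choice of $K$
gives \eqref{pdir} with $C$ in place of $A_p(N)^p$. The second gives \eqref{prev}
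with $1/c$ in place of $B_p(N)^p$. The case $zw=0$ follows by continuity.

Substitute $g,h\in H^p$ for $z,w$, integrate over the circle of radius $\rho<1$
and let $\rho\to1$. Since $\Phi_p(\pm gh)$ is subharmonic, we get
\begin{align*}
\int_\T N(|g|,|h|)^p&\le C\int_\T|g+\bar h|^p-d\,\Phi_p(g(0)h(0)),\\
\int_\T|g+\bar h|^p&\le\frac1c\int_\T N(|g|,|h|)^p-d'\,\Phi_p(-g(0)h(0)).
\end{align*}
By Lemma~\ref{sub}, the last terms may be dropped under the stated conditions at
the origin. These include the case $h(0)=0$. Hence $A_p(N)^p=C$ and
$B_p(N)^p=1/c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{test}]
The map $\zeta=(1-z)/(1+z)$ sends $\U$ onto the right half-plane. Using principal
logarithms, define $F=F_\delta$ and its powers by
$$\log F=-\frac{2t_1}\pi\log\zeta
-\frac{t_2-t_1}\pi\big(\log(\zeta+i\delta)+\log(\zeta-i\delta)\big).$$
Let $E_1$ and $E_2$ be the parts of $\T$ where $|\zeta|<\delta$ and
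$|\zeta|>\delta$. Since $\zeta$ is imaginary on $\T$, we have $|\Im\log F|=t_j$
almost everywhere on $E_j$.

The singularities of $F^q$ at $\zeta=0$ and $\zeta=\pm i\delta$ have orders
$pt_1/\pi<1$ and $q(t_2-t_1)/\pi<1$. So $F^q\in H^1$. Put
$M_j=\int_\T\mathbf 1_{E_j}|F|^q$. The mean value property gives
$$\frac{M_1}{\mu_1}-\frac{M_2}{\mu_2}=\int_\T\Re F^q=F(0)^q\in(0,1].$$
As $\delta\to0$, $|F|^q$ tends to $|\zeta|^{-pt_2/\pi}$, which is not integrable
on $\T$. By Fatou's lemma $M_1+M_2\to\infty$, and therefore
$M_1/M_2\to\mu_1/\mu_2$.

Let $W$ be an outer function with $|W|^2=r_j$ on $E_j$. Both $W$ and $1/W$ are
bounded uniformly in $\delta$. The functions $g=F^{1/2}/W$ and $h=\pm F^{1/2}W$
belong to $H^p$, and by \eqref{polar}
$$\int_\T N(|g|,|h|)^p=\sum_{j=1}^2M_jn(r_j),\qquad
\int_\T|g+\bar h|^p=\sum_{j=1}^2M_jR_\pm(r_j,t_j).$$
The quotient of these integrals tends to $Q_\pm$. Each of them, and also
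$\int_\T(|g|^p+|h|^p)$, is comparable to $M_1+M_2$.

Finally put $g_\delta=g-g(0)$ and $h_\delta=h-h(0)$. If $\Psi$ is continuous and
positively homogeneous of degree $p$ on $\C^2$, then for each $\eta>0$ there is
$C_\eta$ with
$$|\Psi(v-v_0)-\Psi(v)|\le\eta|v|^p+C_\eta|v_0|^p,\qquad v,v_0\in\C^2.$$
As $g(0)$ and $h(0)$ stay bounded, the subtraction changes both integrals by
$o(M_1+M_2)$.
\end{proof}

\section{Proof of Theorem~\ref{ls}}
Let $1<p<2$ and $t_0=\pi/p$. Unless stated otherwise, we assume that
$\sigma:=s/2>1$. Put
$$r=e^{-y},\qquad x=\cosh y,\qquad P(x)=(\cosh\sigma y)^{1/\sigma},\qquad y\ge0.$$
Then $n(r)=n(1/r)=2^{p/s}P(x)^q$ and $R_+(r,t)=2^q(x+\cos t)^q$. Define
$$J_d(x,t)=\frac{P(x)^q+d\cos qt}{(x+\cos t)^q},\qquad
x\ge1,\quad0\le t\le\pi,\quad(x,t)\ne(1,\pi).$$
By Theorem~\ref{main} and Lemma~\ref{sub}, $A_{p,s}$ is the least constant for
which an inequality of the form \eqref{pdir} holds with some $d\ge0$. Thus
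\begin{equation}\label{minmax}
A_{p,s}^p=2^{p/s-q}\min_{d\ge0}\sup_{x,t}J_d(x,t),\qquad
(A^0_{p,s})^p=2^{p/s-q}\sup_xJ_d(x,t_0),
\end{equation}
where the last expression does not depend on $d$.

We shall use the functions
\begin{align*}
k(x)&=x-\frac{P(x)}{P'(x)}=\frac{\sinh(\sigma-1)y}{\sinh\sigma y},\\
\omega(t)&=\sin t\cot qt-\cos t=\frac{\sin(1-q)t}{\sin qt}.
\end{align*}
Such quotients occur in the analysis of stationary points in \cite{MM,M1,M2}, and
$\omega$ is also used in \cite{KG}. Here we follow the curve $k(x)=\omega(t)$.

Recall that $u\coth u$ increases on $(0,\infty)$ and $u\cot u$ decreases on
$(0,\pi)$. It follows that $k'<0$ and $\omega'>0$. The function $k$ falls from
$k(1)=1-1/\sigma$ to $0$. It is smooth up to $x=1$, where Taylor's formula gives
\begin{equation}\label{k1}
k'(1)=-\tfrac13(2\sigma-1)k(1).
\end{equation}
The function $\omega$ rises from $\omega(0)=1/q-1$ to $\omega(\pi)=1$, and
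$\omega(t_0)=-\cos t_0=\kappa$.

For $0<v<1$ let $X(v)=k^{-1}(v)$ if $v<k(1)$, and $X(v)=1$ otherwise. The
derivative of $P(x)/(x-v)$ has the sign of $k(x)-v$. So this quotient increases up
to $X(v)$ and strictly decreases afterwards. In particular the second supremum in
\eqref{minmax} is attained at $x_0=X(\kappa)$. Note that $\kappa=k(1)$ exactly
when $s=s_p$. Put
$$m(v)=\frac{P(X(v))^q}{X(v)-v},\qquad L(t)=\frac{\sin t}{\sin qt}\,m(\omega(t)).$$
The function $m$ is continuous and increasing, since
\begin{equation}\label{mder}
\frac{m'(v)}{m(v)}=\frac{1-(1-q)X'(v)}{X(v)-v}>0,\qquad v\ne k(1).
\end{equation}
With $\alpha=p-1$ and $\tau=t/2$ we have
\begin{equation}\label{om}
1-\omega(t)=\frac{2\cos\tau\sin\alpha\tau}{\sin qt},\qquad
1+\omega(t)=\frac{2\sin\tau\cos\alpha\tau}{\sin qt}.
\end{equation}
Hence
\begin{equation}\label{L}
L(t)=\frac{\sin\tau}{\sin\alpha\tau}\,(1-\omega(t))\,m(\omega(t)).
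\end{equation}
As $(1-v)m(v)=1$ for $v\ge k(1)$, the function $L$ extends continuously to
$[0,\pi]$, with
$$L(0)=\frac{m(\omega(0))}q,\qquad L(\pi)=-\frac1{\cos q\pi}.$$

We need four lemmas.

\begin{lemma}\label{crit}
{\rm(i)} If $L>L(t_0)$ on $[0,t_0)$ and $L<L(t_0)$ on $(t_0,\pi]$, then
$A_{p,s}=A^0_{p,s}$.

{\rm(ii)} If $L<L(t_0)$ on some interval $(t_0-\eta,t_0)$, then
$A_{p,s}>A^0_{p,s}$.
\end{lemma}

\begin{lemma}\label{hyp}
For $0<v<1$, $v\ne k(1)$, we have
$$\frac{m'(v)}{m(v)}<\frac1{1-v}+\frac{3(1-q)}{v(1+v)}.$$
The two sides have the same limit as $v\uparrow k(1)$.
\end{lemma}

\begin{lemma}\label{trig}
At every point of $(0,\pi)$ the derivative of
$$\Theta(t)=\frac{\sin t}{\sin qt}\cdot\frac1{1-\omega(t)}
\left(\frac{\omega(t)}{1+\omega(t)}\right)^{3(1-q)}$$
has the sign of $3p-4$. In particular $\Theta$ is constant for $p=4/3$.
\end{lemma}

\begin{lemma}\label{large}
For fixed $1<p<2$, the hypothesis of Lemma~\ref{crit}{\rm(i)} holds for all
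sufficiently large $s$.
\end{lemma}

Their proofs follow the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{ls}]
By Lemma~\ref{hyp}, $(\log L)'<(\log\Theta)'$ on $(0,\pi)$, except at the one
possible point where $\omega(t)=k(1)$. At that point the left derivatives are
equal.

Let $p\le4/3$. By Lemma~\ref{trig}, $L$ is strictly decreasing, and
Lemma~\ref{crit}(i) gives (a) for $s>2$. For $s\le2<s_p$ the monotonicity of power
means gives
$$2^{-1/s}A_{p,s}\le2^{-1/s_p}A_{p,s_p}=\frac1{2\cos\frac\pi{2p}}
\le2^{-1/s}A^0_{p,s}.$$
Since $A_{p,s}\ge A^0_{p,s}$ always holds, (a) follows.

Let $p>4/3$ and $s=s_p$. Then $\omega(t_0)=k(1)$, so
$$(\log L)'(t_0-)=(\log\Theta)'(t_0)>0.$$
Lemma~\ref{crit}(ii) shows that $A_{p,s_p}>A^0_{p,s_p}$. Both constants are
continuous in $s$, because $N_{\tilde s}/N_s\to1$ uniformly as $\tilde s\to s$. So
the set in (b) is open. It is bounded by Lemma~\ref{large}.
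\end{proof}

\begin{proof}[Proof of Lemma~\ref{crit}]
Write $u=x+\cos t$ and $M=(P^q+d\cos qt)/u$. Then
\begin{equation}\label{grad}
\partial_xJ_d=\frac q{u^q}\Big(\frac{P^q}{x-k(x)}-M\Big),\qquad
\partial_tJ_d=\frac q{u^q}\,(M\sin t-d\sin qt).
\end{equation}
Suppose that $J_d$ attains its maximum at $(x,t)$. The maximum is positive, so
$M>0$. Put $v=x-P^q/M$. If $x>1$, then $\partial_xJ_d=0$ gives $v=k(x)$. If $x=1$,
then $\partial_xJ_d\le0$ gives $k(1)\le v<1$. In both cases
\begin{equation}\label{stat}
x=X(v),\qquad M=m(v),\qquad d\cos qt=m(v)(v+\cos t).
\end{equation}
If moreover $0<t<\pi$, then $d\sin qt=m(v)\sin t$, and consequently
\begin{equation}\label{dL}
v=\omega(t),\qquad d=L(t).
\end{equation}

(i) Take $d=L(t_0)$. Since $d>L(\pi)$, we have $1+d\cos q\pi<0$, so
$J_d\to-\infty$ at the corner $(1,\pi)$. As $x\to\infty$, $J_d$ tends uniformly in
$t$ to $\lim(P(x)/x)^q<J_d(x_0,t_0)$. So $J_d$ attains its maximum at some point
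$(x,t)$.

We have $t\ne\pi$, because $\partial_tJ_d(x,\pi)<0$. Suppose that $t=0$. Then
$\partial_t^2J_d\le0$, that is, $m(v)\le qd$. By \eqref{stat}, $d=m(v)(1+v)$, so
$v\ge1/q-1=\omega(0)$. As $m$ increases, $d\ge m(\omega(0))/q=L(0)$, contrary to
the hypothesis. Thus $0<t<\pi$, and \eqref{dL} forces $t=t_0$. Now \eqref{minmax}
gives $A_{p,s}=A^0_{p,s}$.

(ii) Suppose that $A_{p,s}=A^0_{p,s}$. By \eqref{minmax} some $J_d$ attains its
maximum at $(x_0,t_0)$, and $d=L(t_0)$ by \eqref{dL}. Consider the curve
$\gamma(t)=(X(\omega(t)),t)$ for $t<t_0$ close to $t_0$. It is smooth, and its
derivative is bounded because $k'\ne0$ on $[1,\infty)$.

Fix such a $t$ and put $\ell=L(t)$. At the point $\gamma(t)$,
$$P^q+\ell\cos qt=m(\omega)(x-\omega)+m(\omega)\sin t\cot qt=m(\omega)\,u.$$
By \eqref{grad}, $\partial_tJ_\ell=0$ there. Also, either $\partial_xJ_\ell=0$ or
$X\circ\omega$ is constant near $t$. So the derivative of $J_\ell$ along $\gamma$
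vanishes at $t$. Since $J_d=J_\ell+(d-\ell)u^{-q}\cos qt$, we obtain
$$\frac d{dt}J_d(\gamma(t))=\big(L(t_0)-L(t)\big)\,
\frac d{dt}\frac{\cos qt}{(X(\omega(t))+\cos t)^q}.$$
The first factor is positive. The second is negative near $t_0$, because
$qt_0=\pi/2$. Hence $J_d(\gamma(t))>J_d(x_0,t_0)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hyp}]
For $v>k(1)$ the left side is $1/(1-v)$. Let $v<k(1)$ and $x=X(v)>1$. By
\eqref{mder} it suffices to prove that
\begin{equation}\label{kk}
-k'(x)\,(x-k(x))\ge\tfrac13k(x)(1+k(x)),
\end{equation}
with equality at $x=1$. The equality follows from \eqref{k1}. We have
$$x-k=\sinh y\coth\sigma y,\qquad
\frac{1+k}k=\frac{2\sinh((\sigma-\frac12)y)\cosh\frac y2}{\sinh((\sigma-1)y)}.$$
So \eqref{kk} says that $\frac d{dy}\log\frac{1+k}k\ge\frac13\tanh\sigma y$. With
$\psi(u)=(u\coth u)'$, this reads
\begin{equation}\label{kk2}
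\frac12\tanh\frac y2+\int_{1/2}^1\psi((\sigma-\xi)y)\,d\xi\ge\frac13\tanh\sigma y.
\end{equation}
We have $\psi(u)\ge\frac23\tanh u$ for $u>0$. Indeed, the function
$$\big(\psi(u)-\tfrac23\tanh u\big)\sinh^2u
=\sinh u\cosh u-u-\frac{2\sinh^3u}{3\cosh u}$$
vanishes at $0$, and its derivative is $\frac23\sinh^4u/\cosh^2u$. Since $\tanh$
is concave and subadditive on $[0,\infty)$, for $1/2\le\xi\le1$ we get
$$\psi((\sigma-\xi)y)\ge\frac23(\tanh\sigma y-\tanh\xi y)
\ge\frac23\Big(\tanh\sigma y-2\xi\tanh\frac y2\Big).$$
Integration in $\xi$ gives \eqref{kk2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trig}]
Since $3(1-q)=3(1-\alpha)/2$, formulas \eqref{om} give
$$\Theta=\left(\frac{\sin\tau}{\sin\alpha\tau}\right)^{(3\alpha-1)/2}
\left(\frac{\sin(1-\alpha)\tau}{\sin2\alpha\tau}\right)^{3(1-\alpha)/2},
\qquad0<\tau<\frac\pi2.$$
The function
$$\chi(\xi)=1-\sqrt\xi\cot\sqrt\xi=\sum_{j\ge1}\frac{2\xi}{j^2\pi^2-\xi}$$
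is increasing and convex on $[0,\pi^2)$, with $\chi'(0)=1/3$ and
$\chi'(\pi^2/4)=1/2$. Also
$\tau\frac d{d\tau}\log\sin c\tau=1-\chi(c^2\tau^2)$. By the mean value theorem,
\begin{align*}
\tau\frac d{d\tau}\log\Theta
&=\frac{3(1-\alpha)}2\big[\chi(4\alpha^2\tau^2)-\chi((1-\alpha)^2\tau^2)\big]
-\frac{3\alpha-1}2\big[\chi(\tau^2)-\chi(\alpha^2\tau^2)\big]\\
&=\frac{(3\alpha-1)(1-\alpha^2)\tau^2}2\,\big(3\chi'(\xi_1)-\chi'(\xi_2)\big)
\end{align*}
for some $\xi_1\in(0,\pi^2)$ and $\xi_2\in(0,\pi^2/4)$. The last factor is at
least $1/2$, and $3\alpha-1=3p-4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large}]
Let $r=r(v)\in(0,1]$ correspond to $x=X(v)$. If $v\ge k(1)=1-2/s$, then $r=1$.
Otherwise
$$v=r-\frac{r^{s-1}(1-r^2)}{1-r^s}.$$
Since $1-r^s\ge\sigma r^{s-2}(1-r^2)$, in both cases $0\le r-v\le2/s$. In both
cases also
$$(1-v)m(v)=\frac{2r^{1-q}}{1+r}\cdot\frac{1+r^{s-1}}{1+r^s}
\left(\frac{1+r^s}2\right)^{p/s}.$$
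The last two factors are $1+O(1/s)$ uniformly in $r$. Hence, as $s\to\infty$,
$(1-v)m(v)\to2v^{1-q}/(1+v)$ uniformly on $(0,1)$. The same formulas show that the
convergence is in $C^1$ on compact subintervals, because there $r^s\to0$ in $C^1$.
By \eqref{om} and \eqref{L},
$$L(t)\to L_\infty(t)=\frac{2\sin^q(qt)\,\sin^{1-q}((1-q)t)}{\sin\alpha t}$$
uniformly on $[0,\pi]$, and in $C^1$ near $t_0$.

We have $q^3+(1-q)^3=(1+3\alpha^2)/4>\alpha^2$. As $\chi$ is convex and
increasing,
$$t(\log L_\infty)'(t)=\chi(\alpha^2t^2)-q\chi(q^2t^2)-(1-q)\chi((1-q)^2t^2)<0$$
on $(0,\pi)$. So for large $s$ we have $L'<0$ on a fixed neighborhood of $t_0$.
Outside this neighborhood the required inequalities follow from the uniform
convergence.
\end{proof}

\section{Proof of Theorem~\ref{univ}}
We use the following theorem of Poletsky \cite{Po} and of Bu and Schachermayer
\cite{BS}; see also \cite[Theorem~1.1]{DF}. If $\varphi:\C\to[-\infty,\infty)$ is
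upper semicontinuous, then
\begin{equation}\label{env}
V(\zeta)=\inf\Big\{\int_\T\varphi\circ F:\ F\text{ holomorphic near }
\overline\U,\ F(0)=\zeta\Big\}
\end{equation}
is subharmonic or identically $-\infty$.

\begin{proof}[Proof of Theorem~\ref{univ}]
The pointwise inequality implies the integral one by Lemma~\ref{sub}, as in the
proof of Theorem~\ref{main}. Conversely, assume the integral inequality. For $r>0$
put
$$\varphi_r(\rho e^{it})=\rho^q\,\Psi(r^{-1/2}e^{it},r^{1/2}),\qquad
\varphi=\inf_{r>0}\varphi_r.$$
Then $\varphi$ is upper semicontinuous and $\varphi(0)=0$. If $zw\ne0$ and
$r=|w|/|z|$, then $\Psi(z,\bar w)=\varphi_r(zw)$.

Let $F\not\equiv0$ be holomorphic near $\overline\U$ with $F(0)=0$, and let
$r_1,r_2,\dots$ be the positive rationals. Given $l$, choose a measurable
$r:\T\to\{r_1,\dots,r_l\}$ such that
$\varphi_r(F)=\min_{j\le l}\varphi_{r_j}(F)$ on $\T$. Let $g$ be an outer function
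with $|g|^2=|F|/r$ on $\T$, and let $h=F/g$. Then $h$ is in the Smirnov class and
$|h|^2=r|F|$ on $\T$. So $g,h\in H^\infty$ and $h(0)=0$. Therefore
$$\int_\T\min_{j\le l}\varphi_{r_j}(F)=\int_\T\Psi(g,\bar h)\ge0.$$
By monotone convergence, $\int_\T\varphi\circ F\ge0$.

It follows that the function \eqref{env} satisfies $V(0)=0$, so it is subharmonic.
Moreover $V\le\varphi$, and $V(\rho e^{it})=\rho^qv(t)$ for a periodic function
$v$. Subharmonicity implies that $\nu=v''+q^2v$ is a nonnegative measure. Since
subharmonic functions which agree almost everywhere are equal, $v$ is continuous,
and $v'$ has bounded variation and only upward jumps.

Let $v$ attain its maximum at $\theta$. Then $v(\theta)\ge0$ by the sub-mean
inequality, and $v'(\theta-)=v'(\theta+)=0$. For $0\le t\le\pi$, variation of
constants gives
$$v(\theta+t)=v(\theta)\cos qt
+\frac1q\int_{(\theta,\theta+t)}\sin q(\theta+t-\xi)\,d\nu(\xi)
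\ge v(\theta)\cos qt,$$
because $q\le1$. The same bound holds for $v(\theta-t)$. Hence
$\varphi(\zeta)\ge V(\zeta)\ge\Phi_p(\lambda\zeta)$ with
$\lambda=v(\theta)^{1/q}e^{-i\theta}$. This is the required inequality for
$zw\ne0$, and the case $zw=0$ follows by continuity.
\end{proof}

\end{document}
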